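\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Jm}{J^{\mathrm{mot}}}
\newcommand{\wt}{\widetilde}
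\newcommand{\ol}{\overline}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Iterated Coleman integrals in subexponential time]{Iterated Coleman integrals on the projective line and multiple harmonic sums in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an iterated Coleman integral of fixed weight on a punctured projective line with good reduction, over the completion of a fixed number field at a prime above $p$. We give a Las Vegas algorithm which computes it modulo $p^N$ in expected time polynomial in $N$ and $\exp\sqrt{\log p\log\log p}$. The result holds in every depth, allows tangential base points, and uses no unproved hypothesis. We deduce that $p$-adic multiple zeta values, their cyclotomic analogues, and finite multiple zeta values can be computed in time subexponential in $\log p$.
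\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Let $F$ be a number field, let $\fp$ be a prime of $F$ above $p$, and let $\cO_\fp$ be the ring of integers of the completion $F_\fp$. For $a_0,\dots,a_{n+1}\in\cO_\fp$, the theory of Coleman \cite{Co} defines the iterated integral
$$
I(a_0;a_1,\dots,a_n;a_{n+1})=\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\cdots\circ\frac{dt}{t-a_n}\ \in F_\fp
$$
of weight $n$. It is regularized in the usual way if an end point is a pole (see \S\ref{ss: coleman}). These numbers are values of $p$-adic multiple polylogarithms. We call a tuple in $\cO_\fp$ \emph{separated} if any two of its entries are either equal or incongruent modulo $\fp$. This is the condition of good reduction.

Coleman passes from one residue disc to another by a lift of Frobenius, which has degree at least $p$. The algorithms based on his construction take time at least a fixed power of $p$, which is exponential in the number of digits of $p$. The aim of this paper is to show that in genus zero this cost can be avoided. We put
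$$
L=L(p):=\exp\sqrt{\log p\,\log\log p},
$$
so that every fixed power of $L$ is $p^{o(1)}$. A \emph{Las Vegas algorithm} is a randomized algorithm whose output is always correct. Time is measured in bit operations.

\begin{theorem}\label{thm: main}
Fix $F$ and $n$. There are constants $p_0$ and $C$ and a Las Vegas algorithm which, given a prime $\fp$ above $p>p_0$, an integer $N\ge1$ and a separated tuple $(a_0,\dots,a_{n+1})$ in $\cO_\fp$, computes
$$
I(a_0;a_1,\dots,a_n;a_{n+1})\bmod p^N\cO_\fp
$$
in expected time at most $(NL)^C$.
\end{theorem}

Here the tuple is given by the list of equalities among its entries, and by a subroutine which returns the entries modulo $p^M$ in time polynomial in $M\log p$.

The theorem applies in particular to Furusho's $p$-adic multiple zeta values \cite{F1}, which up to sign are the integrals $I(0;a_1,\dots,a_n;1)$ with $a_i\in\{0,1\}$. Taking $F=\Q(\mu_m)$ and $a_i\in\{0\}\cup\mu_m$, we obtain their cyclotomic analogues for all large $p$, split or not. The theorem also has consequences which are entirely elementary to state. For a tuple $\mathbf{s}=(s_1,\dots,s_r)$ of positive integers, the multiple harmonic sum is
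$$
H_{p-1}(\mathbf{s}):=\sum_{p>m_1>\cdots>m_r>0}\frac{1}{m_1^{s_1}\cdots m_r^{s_r}}.
$$
Its residue modulo $p$ is the $p$-component of a finite multiple zeta value.

\begin{corollary}[Multiple harmonic sums]\label{cor: harmonic}
For fixed $\mathbf{s}$ and $N$, there is a Las Vegas algorithm which, given a prime $p$, computes $H_{p-1}(\mathbf{s})\bmod p^N$ in expected time $L^{O(1)}$.
\end{corollary}

\begin{corollary}[Dirichlet $L$-values]\label{cor: L}
Fix a primitive Dirichlet character $\chi$ and an integer $k\ge2$, and let $\omega$ be the Teichm\"uller character. For large $p$, a Las Vegas algorithm computes $L_p(k,\chi\omega^{1-k})\bmod p^N$ in expected time $(NL)^{O(1)}$, and the generalized Bernoulli number $B_{p-k,\chi}\bmod p$ in expected time $L^{O(1)}$.
\end{corollary}

Algorithms using a lift of Frobenius were given by Besser and de Jeu \cite{BdJ} for the classical polylogarithms, by Chatzistamatiou and Dan-Cohen for multiple polylogarithms (see \cite{DC1} \S6), and by Balakrishnan \cite{Ba} for iterated integrals on hyperelliptic curves. The problem of lowering the dependence on $p$ in Coleman integration was raised in \cite{BBK} \S5, and Best \cite{Be} reached $p^{1/2+o(1)}$ for single integrals on hyperelliptic curves. A multiple harmonic sum is a term of a linear recurrence with polynomial coefficients, so the baby-step giant-step method \cite{BGS} also computes it in time $p^{1/2+o(1)}$. The computations of finite multiple zeta values in \cite{M}, and of Bernoulli and Euler numbers in \cite{BHMT}, are linear in $p$. We know of no published algorithm which computes the quantities of Theorem \ref{thm: main} or Corollary \ref{cor: harmonic} in general in time $p^{1/2-\delta}$ with $\delta>0$. For the related problem of factorials, Tal \cite{T} passes the exponent $1/2$ with a quantum algorithm, given a suitable divisor of $p-1$.

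The proof is by induction on $n$. Once the lower weights are known, the differential equation determines an integral of weight $n$ up to one constant for each tuple modulo $\fp$. We determine these constants without Frobenius, by imposing the distribution relations attached to all polynomial maps of one fixed degree. The resulting linear system has $p^{O(1)}$ unknowns. To make it small, we lift each tuple to $F$ in such a way that all differences of entries are $S$-units, for one set $S$ of $L^{O(1)}$ primes. The motivic integrals attached to these lifts span a space of dimension $L^{O(1)}$, in which we can compute exactly. Finally, a maximum principle shows that $L^{O(1)}$ random distribution relations suffice.

Several of these ingredients have precedents. Functional equations of iterated integrals arising from maps of the line are classical (see \cite{Wo}). Bannai, Furusho and Kobayashi (\cite{BFK} \S5.2) identify a Coleman function on an elliptic curve by showing that a locally constant function satisfying a distribution relation must vanish. Proposition \ref{pro: rigidity} is a statement of this type which tolerates a small proportion of failures, in the manner of \cite{BLR}. Deciding motivic relations from the coproduct and a numerical period is the method of Brown \cite{Br}, adapted to number fields in \cite{DC1}; we add a bound on denominators which makes the method exact. The overall plan is that of a rigorous index calculus, as in \cite{P} and \cite{HM}.

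Throughout, implied constants depend only on $F$ and $n$, and $p$ is large in terms of $F$ and $n$. In particular $\fp$ is unramified. We write $\kappa=[F:\Q]$ and $\Fq=\cO_F/\fp$.

\tableofcontents

\section{Iterated integrals and the distribution relation}\label{sec: coleman}

In this section we introduce the iterated integrals $J$ based at infinity, which are the ones our algorithm computes. We describe their variation inside a residue class, and then prove their distribution relation.

\subsection{Review of Coleman integration}\label{ss: coleman}

Fix a branch of the $p$-adic logarithm. Let $V$ be the complement in $\mathbb{P}^1$ of finitely many points or closed discs of radius less than one, lying in distinct residue discs. We use the following properties of Coleman functions on $V$ (\cite{Co}, \cite{CdS} \S2, \cite{F1} \S2).
\begin{enumerate}
\item They form an algebra containing the rigid analytic functions. Every $1$-form with coefficients in this algebra has a primitive in it, unique up to a constant.
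\item They are stable under restriction and under pull-back by rigid maps.
\item A Coleman function which vanishes on a non-empty open subset is zero.
\end{enumerate}
The \emph{constant term} at $c$ of a power series in $t-c$ with coefficients polynomial in $\log(t-c)$ is obtained by setting both $t-c$ and $\log(t-c)$ equal to zero. At infinity we use $1/t$ in place of $t-c$.

The function $I(a_0;a_1,\dots,a_n;t)$ is $1$ if $n=0$. For $n\geq1$ it is the primitive of $I(a_0;a_1,\dots,a_{n-1};t)\,dt/(t-a_n)$ with constant term zero at $a_0$. The integral in Theorem \ref{thm: main} is its constant term at $a_{n+1}$. We define
$$
J(a_1,\dots,a_n;t):=I(\infty;a_1,\dots,a_n;t)
$$
by the same rule. For example, $J(a_1;t)=\log(t-a_1)$.

\begin{definition}
A \emph{configuration} of length $n$ is a tuple $a=(a_1,\dots,a_n;a_{n+1})$ such that $a_{n+1}\ne a_i$ for $i\le n$. We call $a_1,\dots,a_n$ its \emph{letters}. For $T\subset\{1,\dots,n\}$, we denote by $a_T$ the configuration obtained by deleting the letters with index outside $T$. If $a$ is a separated configuration in $\cO_\fp$, we write $J(a)=J(a_1,\dots,a_n;a_{n+1})$, and we denote by $\ol a$ its reduction, which is a configuration in $\Fq$.
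\end{definition}

\subsection{Variation in a residue class}

Termwise integration on the disc $|t|>1$ gives
\begin{equation}\label{eq: series}
J(a_1,\dots,a_n;t)=\sum_{j=0}^n\sum_{m\ge0}c_{j,m}(a_1,\dots,a_n)(\log t)^j\,t^{-m}.
\end{equation}
Here the $c_{j,m}$ are universal polynomials over $\Q$, whose denominators divide $n!\operatorname{lcm}(1,\dots,m)^{O(1)}$. We need the following form of the standard differential equation.

\begin{lemma}\label{lem: ODE}
Put $a_{n+1}=t$, $\theta_0=0$, and $\theta_i=d\log(a_{i+1}-a_i)$ for $1\le i\le n$. The formal series \eqref{eq: series} satisfy
\begin{equation}\label{eq: ODE}
dJ(a_1,\dots,a_n;t)=\sum_{i=1}^nJ(a_1,\dots,\widehat{a_i},\dots,a_n;t)\,(\theta_i-\theta_{i-1}).
\end{equation}
This remains true when some letters are identified, if we put $\theta_i=0$ whenever $a_i=a_{i+1}$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. The coefficients of $dt$ agree by definition. The coefficients of the $da_i$ on both sides have constant term zero at infinity. They have the same derivative in $t$, by the induction hypothesis and the identity
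$$
\Bigl(\frac1{t-a_n}-\frac1{t-a_{n-1}}\Bigr)\theta_{n-1}=\frac{da_n-da_{n-1}}{(t-a_n)(t-a_{n-1})}.
$$
This proves \eqref{eq: ODE}. For $0<i<n$, the series which multiplies $\theta_i$ in \eqref{eq: ODE} is divisible by $a_{i+1}-a_i$, and the last assertion follows.
\end{proof}

\begin{proposition}[Variation]\label{pro: variation}
Let $a$ and $a'$ be separated configurations of length $n$ in $\cO_\fp$ with the same reduction. Then
$$
J(a')=J(a)+\sum_{T\subsetneq\{1,\dots,n\}}c_T\,J(a_T),
$$
where the $c_T\in\cO_\fp$ can be computed modulo $p^M$ in time $(M\log p)^{O(1)}$.
\end{proposition}

\begin{proof}
Write $a'=a+p\delta$, and note that $\delta_i=\delta_j$ whenever $a_i=a_j$. We keep the letters and $\delta$ fixed, and let $t=a_{n+1}$ vary.

Suppose first that $|t|>1$. By \eqref{eq: series}, the functions $J((a+\varepsilon\delta)_T)$ are analytic for $|\varepsilon|<1$. By Lemma \ref{lem: ODE} they satisfy a triangular differential system, whose coefficients are sums of forms
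$$
\pm\frac{\beta\,d\varepsilon}{1+\beta\varepsilon},\qquad \beta=\frac{\delta_i-\delta_j}{a_i-a_j}\quad(a_i\ne a_j).
$$
Solving the system, we obtain
\begin{equation}\label{eq: variation}
J(a+\varepsilon\delta)=J(a)+\sum_{T\subsetneq\{1,\dots,n\}}c_T(\varepsilon)J(a_T),
\end{equation}
where $c_T(\varepsilon)$ is an explicit sum of iterated integrals of at most $n$ such forms, from $0$ to $\varepsilon$. The coefficient of $\varepsilon^m$ in $c_T$ is a homogeneous polynomial of degree $m$ in the $\beta$, with coefficients in $\operatorname{lcm}(1,\dots,m)^{-n}\Z$. For $p>2n$ these coefficients have valuation at least $-m/2$.

It follows that $c_T(p)$ is a rigid function of $t$ on the set where $|t-a_i|>|p|^{1/3}$ for all $i\le n$. For $\varepsilon=p$, both sides of \eqref{eq: variation} are thus Coleman functions on this set with $\infty$ removed. They agree for $|t|>1$, hence everywhere by property (3). At the given point $a_{n+1}$ all the $\beta$ are integral. Therefore $c_T=c_T(p)$ is integral, and modulo $p^M$ it is the sum of the terms with $m<2M$.
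\end{proof}

\subsection{The distribution relation}

From now on we put $d:=n+5$.

\begin{definition}
Let $x$ be a configuration of length $n$ in $\Fq$. A \emph{covering} of $x$ is a pair $(g,b)$, where $g\in\Fq[t]$ is monic of degree $d$ and $b\in\Fq$, such that $g(b)=x_{n+1}$ and $g-x_i$ has $d$ distinct roots in $\Fq$ for each $i\le n$. Its \emph{fibre} is the set $\cY$ of the $d^n$ configurations $y=(y_1,\dots,y_n;b)$ with $g(y_i)=x_i$.
\end{definition}

\begin{proposition}[Distribution relation]\label{pro: distribution}
Let $a$ be a separated configuration of length $n$ in $\cO_\fp$, and let $\cY$ be the fibre of a covering of $\ol a$. For each $y\in\cY$, let $\wt y$ be any separated configuration with reduction $y$. Then
\begin{equation}\label{eq: distribution}
J(a)-\sum_{y\in\cY}J(\wt y)=\sum_{y\in\cY}\ \sum_{T\subsetneq\{1,\dots,n\}}c_{y,T}\,J(\wt y_T),
\end{equation}
where the $c_{y,T}\in\cO_\fp$ can be computed modulo $p^M$ in time $(M\log p)^{O(1)}$.
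\end{proposition}

\begin{proof}
Lift $b$ to $b'\in\cO_\fp$. Lift $g$ to a monic polynomial $G\in\cO_\fp[t]$, choosing the constant coefficient so that $G(b')=a_{n+1}$. By Hensel's lemma, each $G-a_i$ with $i\le n$ splits over $\cO_\fp$, and its roots can be computed in polynomial time. We claim that
$$
J(a_1,\dots,a_n;G(t))=\sum_{G(z_1)=a_1}\cdots\sum_{G(z_n)=a_n}J(z_1,\dots,z_n;t).
$$
Since $d\log(G-a_n)=\sum_{G(z)=a_n}dt/(t-z)$, the two sides have the same derivative, by induction on the number of letters. Since $G$ is monic, we have $\log G(t)=d\cdot\log t+O(1/t)$, so both sides have constant term zero at infinity. This proves the claim.

Now put $t=b'$. The configurations $(z_1,\dots,z_n;b')$ are separated and reduce bijectively onto $\cY$. We obtain \eqref{eq: distribution} by comparing each of them with the corresponding $\wt y$ through Proposition \ref{pro: variation}.
\end{proof}

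The right hand side of \eqref{eq: distribution} involves only integrals of weight less than $n$.

\section{Linear relations among motivic iterated integrals}\label{sec: motivic}

In this section we first recall the motivic lift of $J(a)$. We then show that the linear relations among these lifts can be found in polynomial time. The algorithm of this section does not involve $\fp$.

\subsection{Review of mixed Tate motives}

We use the category of mixed Tate motives over $F$, with its canonical graded fibre functor $\omega$ (\cite{DG} \S\S1--2). Its Tannakian group is $U\rtimes\mathbb{G}_m$ with $U$ pro-unipotent, and $A=\cO(U)=\bigoplus_{j\ge0}A_j$ is a graded Hopf algebra over $\Q$. The kernel of the reduced coproduct $\Delta'$ on $A_j$ is
$$
P_j=\Ext^1(\Q(0),\Q(j))=K_{2j-1}(F)\otimes\Q.
$$
Thus $A_1=P_1=F^\times\otimes\Q$. For $j\ge2$, the space $P_j$ is finite-dimensional and the real regulator is injective on $P_j\otimes\R$, by Borel's theorem (\cite{Bo}, \cite{DG} \S1.6).

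Let $a$ be a configuration of length $n$ in $F$. Consider the motivic torsor of paths on $\mathbb{A}^1\setminus\{a_1,\dots,a_n\}$ from the tangential base point at $\infty$ given by the parameter $1/t$ to the point $a_{n+1}$. We let $M_a$ be its linear span modulo the $(n+1)$-st power of the augmentation ideal. This is a mixed Tate motive (\cite{DG} \S\S3--4). The space $\omega(M_a)$ has as basis the words $v$ of length $|v|\le n$ in the letters of $a$, and we define the \emph{matrix coefficients} $m_{v,w}\in A_{|w|-|v|}$ by
$$
u(v)=\sum_wm_{v,w}(u)\,w\qquad(u\in U).
$$
We put $\Jm(a):=m_{\emptyset,a_1\cdots a_n}\in A_n$. The following facts will be used.

\smallskip
\noindent(M1) As for any representation, $\Delta'm_{v,w}=\sum_{|v|<|x|<|w|}m_{x,w}\otimes m_{v,x}$.

\smallskip
\noindent(M2) If $|w|=|v|+1$, then $m_{v,w}\in F^\times\otimes\Q$ is the sum of the classes of $(w_{i+1}-w_i)/(w_i-w_{i-1})$, over those $i$ for which deleting the $i$-th letter of $w$ gives $v$. Here $w_{|w|+1}=a_{n+1}$, the denominator is omitted if $i=1$, and factors equal to zero are omitted. This is the weight one part of Goncharov's formula (\cite{G} Theorem 1.2), with the initial point moved to infinity.

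\smallskip
\noindent(M3) For an embedding $\iota:F\to\C$, let $\Pi_\iota$ be the period matrix of $M_a$, whose columns express a Betti basis in the basis of words. Then $\Pi_\iota\ol\Pi_\iota^{\,-1}\operatorname{diag}((-1)^{|v|})$ is the matrix of a point $u_\iota\in U(\C)$ independent of $a$. This point compares the Betti real structure with the real structure $\omega\otimes\R$. If $\xi\in P_j$ has Hodge realization $z\in\C/(2\pi i)^j\Q$, then $\xi(u_\iota)=z-(-1)^j\ol z$. Hence $\xi\mapsto(\xi(u_\iota))_\iota$ is twice the real regulator.

\smallskip
\noindent(M4) There is a point $\eta\in U(F_\fp)$ such that $\Jm(a)(\eta)=J(a)$ for every configuration $a$ in $\cO_F$ which is separated at $\fp$. Up to inversion, $\eta$ is the $p$-adic period point of Chatzistamatiou and \"Unver \cite{CU}, which compares the Hodge and Frobenius splittings of the weight filtration. By the crystalline comparison theorem for path torsors \cite{O}, it sends the empty word to the Frobenius invariant path, whose coefficients are the Coleman integrals. See also \cite{DC1} \S2 and \cite{DC2} \S6.

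\smallskip
By (M4), every $\Q$-linear relation among such $\Jm(a)$ also holds among the $J(a)$. We never use the converse.

\begin{lemma}\label{lem: dimension}
Let $S$ be a finite non-empty set of primes of $F$. Let $B_j(S)\subset A_j$ be spanned by the matrix coefficients of weight $j$ of all the $M_a$ for which the non-zero differences of entries of $a$ are $S$-units. Then $\dim B_j(S)=O(|S|^j)$ for $1\le j\le n$.
\end{lemma}

\begin{proof}
For $j=1$ this follows from (M2). For $j\geq 2$, (M1) gives
$$
\dim B_j(S)\le\dim P_j+\sum_{0<i<j}\dim B_i(S)\dim B_{j-i}(S),
$$
and we conclude by induction.
\end{proof}

\subsection{Bounded denominators}

Let $\Lambda_j\subset P_j$ be the group of those elements of $P_j$ which are $\Z$-linear combinations of matrix coefficients of weight $j$ of the $M_a$. Here $a$ runs over \emph{all} configurations of length $n$ in $F$.

\begin{proposition}\label{pro: lattice}
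For $2\le j\le n$, the group $\Lambda_j$ is finitely generated.
\end{proposition}

\begin{proof}
Let $\Gamma\subset P_j$ be the image of the finitely generated group $K_{2j-1}(F)$. For a prime $\ell$, let $\Gamma_\ell$ be the image of $H^1(F,\Z_\ell(j))$ in $H^1(F,\Q_\ell(j))$. The $\ell$-adic realization on $P_j$ is the \'etale Chern character \cite{H}. It gives an isomorphism $P_j\otimes\Q_\ell\cong H^1(F,\Q_\ell(j))$, under which $\Gamma_\ell$ is commensurable with $\Gamma\otimes\Z_\ell$ for every $\ell$, and equal to it for almost all $\ell$ (\cite{S}, \cite{DF}; see \cite{We} VI \S8). It therefore suffices to find integers $e_\ell\ge0$, almost all zero, such that $\Lambda_j$ maps into $\ell^{-2e_\ell}\Gamma_\ell$. Indeed, $\Lambda_j$ is then contained in $D^{-1}\Gamma$ for some integer $D\geq1$.

Let $\chi_\ell$ be the cyclotomic character of $G_F=\operatorname{Gal}(\ol F/F)$. Choose $\tau\in G_F$ such that $c=\chi_\ell(\tau)$ has infinite order, and such that $c$ is a primitive root modulo $\ell$ if $\chi_\ell$ is surjective. Let $e_\ell$ be the $\ell$-adic valuation of $\prod_{0\le i<i'\le n}(c^i-c^{i'})$. It is zero for almost all $\ell$.

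The eigenspaces of $\tau$ split the weight filtration on the $\ell$-adic realization of every mixed Tate motive. Together with a generator of $\Z_\ell(1)$, they identify this realization with $\omega\otimes\Q_\ell$ as a tensor functor. An element $\sigma\in G_F$ then acts as $u_\sigma\cdot\chi_\ell(\sigma)$, with $u_\sigma\in U(\Q_\ell)$ and $\chi_\ell(\sigma)\in\mathbb{G}_m(\Q_\ell)$. For $\xi\in P_j$, the continuous cocycle $\sigma\mapsto\xi(u_\sigma)$ represents the realization of $\xi$.

The pro-$\ell$ paths span a $G_F$-stable lattice $\mathcal{T}$ in the realization of $M_a$. The graded pieces of $\mathcal{T}$ for the augmentation filtration are the tensor powers of the first homology with coefficients in $\Z_\ell$. So they are free, with the words as a basis. The projector onto the $c^i$-eigenspace of $\tau$ is
$$
\pi_i=\prod_{0\le i'\le n,\ i'\ne i}\frac{\tau-c^{i'}}{c^i-c^{i'}},
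$$
and it maps $\mathcal{T}$ into $\ell^{-e_\ell}\mathcal{T}$. Let $v'\in\mathcal{T}$ lift the word $v$. Up to a power of the unit $\chi_\ell(\sigma)$, the number $m_{v,w}(u_\sigma)$ is the coefficient of $w$ in the graded class of $\pi_{|w|}\sigma\pi_{|v|}v'$. Hence it lies in $\ell^{-2e_\ell}\Z_\ell$, whatever $a$ is. The cocycle of any $\xi\in\Lambda_j$ thus takes values in $\ell^{-2e_\ell}\Z_\ell(j)$, as required.
\end{proof}

\subsection{Computation of the relations}

\begin{lemma}\label{lem: numerics}
If the entries of $a$ have at most $h$ bits, then the numbers $m_{v,w}(u_\iota)$ can be computed to within $2^{-M}$ in time $(hM)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path from $\infty$ to $a_{n+1}$, and let $\gamma_i$ be loops at $\infty$, each going once around one letter. The products $(\gamma_{i_1}-1)\cdots(\gamma_{i_j}-1)\gamma$ with $j\le n$ form a Betti basis. For this basis $\Pi_\iota$ is triangular, with powers of $2\pi i$ on the diagonal. By (M3), it is enough to compute the iterated integrals of length at most $n$ along $\gamma$ and the $\gamma_i$.

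The points $\iota(a_i)$ have size $2^{O(h)}$, and distinct ones have distance at least $2^{-O(h)}$. Choose a direction whose angle with each line through two of them is bounded away from zero. We build the paths from the rays leaving the points in this direction, from circles of radius $2^{-ch}$ about the letters, and from the circle $|t|=2^{ch}$, where $c$ is a large constant. Subdividing the rays geometrically, we cut the paths into $O(h)$ steps, each of length at most half the distance from its initial point to the nearest letter. On each step the Taylor series of the iterated integrals converge geometrically. Outside the large circle the same holds for \eqref{eq: series}. Composing the $O(h)$ steps loses $O(h)$ bits of precision.
\end{proof}

\begin{proposition}\label{pro: relations}
Given a finite list of configurations $a$ of length $n$ in $F$, a basis of the space of $\Q$-linear relations among the $\Jm(a)$ can be computed in deterministic time polynomial in the bit length of the list.
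\end{proposition}

\begin{proof}
By Proposition \ref{pro: lattice}, we may fix a $\Z$-basis of each $\Lambda_j$ with $2\le j\le n$, and an expression for each basis element as an integral combination of matrix coefficients. These finitely many data depend only on $F$ and $n$, and we make them part of the algorithm.

For $j=1,\dots,n$ in turn, we find all relations among the matrix coefficients of weight $j$ of the given $M_a$. For $j=1$, by (M2), we must find the multiplicative relations among given elements of $F^\times$. Ge's algorithm does this in polynomial time (see \cite{LS}).

Let $j\ge2$. By induction, we know bases for the spans of the coefficients of lower weight, and the coordinates of each such coefficient. Then (M1) gives the matrix of $\Delta'$ on formal combinations of the coefficients of weight $j$. Compute a basis of its kernel consisting of integral vectors of polynomial bit length. Each of these vectors represents an element $\xi\in\Lambda_j$. By Lemma \ref{lem: numerics}, we can approximate the regulators of $\xi$ and of the fixed basis of $\Lambda_j$. The latter are fixed vectors, linearly independent over $\R$. The coordinates of $\xi$ in this basis are therefore integers of polynomial bit length, and we find them exactly by rounding. The relations in weight $j$ are the elements of $\ker\Delta'$ whose coordinates vanish.

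Each stage increases bit lengths polynomially, and the number of stages is fixed.
\end{proof}

\section{Smooth lifts of configurations}\label{sec: smooth}

Let $n\geq1$, and let $\Omega$ be the set of configurations of length $n$ in $\Fq$. In this section we lift all elements of $\Omega$ to configurations whose differences are units outside one small set of primes.

\begin{proposition}[Smooth lifts]\label{pro: smooth}
There is a randomized precomputation, of time $L^{O(1)}$, which with probability at least $9/10$ produces a sampling procedure with the following property. There is a set $S$ of $L^{O(1)}$ primes of $F$ such that, for every $x\in\Omega$, the procedure returns in expected time $L^{O(1)}$ a random configuration $\wt x$ in $\cO_F$ satisfying:
\begin{enumerate}
\item $\wt x$ is separated at $\fp$, has reduction $x$, and has entries of $O(\log p)$ bits;
\item all non-zero differences of entries of $\wt x$ are $S$-units.
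\end{enumerate}
\end{proposition}

We allow $S$ to contain some randomly chosen large primes. For this reason we need no information on the distribution of smooth numbers modulo $\fp$.

\subsection{A weight on integers with a large smooth divisor}

Put $k=n+1$ and $E=\binom k2$, and let
$$
Z=p^{\kappa+1},\qquad H=Z^E,\qquad Y=L^{2\kappa(\kappa+1)E}.
$$
Fix a $\Z$-basis of $\cO_F$, and let $\cB$ be the box of elements with coordinates in $[0,H)$. By finiteness of the class number, every non-zero ideal $\fa$ has a fundamental domain of diameter $O((\Nm\fa)^{1/\kappa})$. Hence if $\Nm\fa\le|\cB|$, then each class modulo $\fa$ contains the proportion
\begin{equation}\label{eq: box}
\frac1{\Nm\fa}\Bigl(1+O\bigl((\Nm\fa/|\cB|)^{1/\kappa}\bigr)\Bigr)
\end{equation}
of $\cB$.

Let $\cP$ be the set of prime ideals with norm in $(Y/2,Y]$. These do not divide $p$, and $|\cP|\asymp Y/\log Y$. Let $u$ be the largest integer with $Y^{u+2\kappa+2}\le|\cB|$. Let $\fm$ be the product of $u$ independent uniformly random elements of $\cP$, and define
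$$
W(z):=\EE_\fm\bigl[\Nm\fm\cdot1_{\fm\mid z}\bigr]\qquad(z\in\cO_F).
$$
The next lemma is related to the results of Balog and S\'ark\"ozy \cite{BS} on smooth numbers in sumsets. Its proof is a large sieve argument.

\begin{lemma}\label{lem: sieve}
For any $\alpha\in\cO_F$ and any functions $\varphi,\psi:\cB\to[0,1]$, we have
$$
\EE_{s,s'\in\cB}\ \varphi(s)\psi(s')\bigl(W(\alpha+p(s-s'))-1\bigr)=O(u/|\cP|).
$$
\end{lemma}

\begin{proof}
For an ideal $\fa$, define a function on $\cO_F/\fa$ by
$$
\varphi_\fa(r)=\frac{\Nm\fa}{|\cB|}\sum_{s\in\cB,\ s\equiv r\ (\fa)}\varphi(s).
$$
We regard it as an element of $L^2(\widehat\cO_F)$, for the Haar probability measure. Its mean is the mean $\ol\varphi$ of $\varphi$.

Let $\fa$ be a product of fewer than $u$ elements of $\cP$, and put $h_\fl=\varphi_{\fa\fl}-\varphi_\fa$ for $\fl\in\cP$. By \eqref{eq: box} we have $h_\fl=O(1)$. Each $h_\fl$ has mean zero on every class modulo $\fa$. This gives $\|h_\fl\|^2=\langle\varphi_{\fa\fl},h_\fl\rangle=\EE_{\cB}\,\varphi h_\fl$. It also shows that $h_\fl$ and $h_{\fl'}$ are orthogonal for $\fl\ne\fl'$, because $\fa\fl+\fa\fl'=\fa$. Applying \eqref{eq: box} to $\fa\fl\fl'$, we get $\EE_\cB\,h_\fl h_{\fl'}=\langle h_\fl,h_{\fl'}\rangle+O(Y^{-2})$. So $X=\sum_\fl\|h_\fl\|^2$ satisfies
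$$
X^2=\Bigl(\EE_\cB\,\varphi\sum_\fl h_\fl\Bigr)^2\le\EE_\cB\Bigl(\sum_\fl h_\fl\Bigr)^2=X+O(1),
$$
and therefore $X=O(1)$.

Now adjoin the $u$ prime factors of $\fm$ one at a time. The successive increments are orthogonal, so
$$
\EE_\fm\|\varphi_\fm-\ol\varphi\|^2=O(u/|\cP|).
$$
The same holds for $\psi$. Since $p$ is invertible modulo $\fm$, the quantity in the lemma equals
$$
\EE_\fm\,\EE_{r\bmod\fm}\,\bigl(\varphi_\fm(r)-\ol\varphi\bigr)\bigl(\psi_\fm(r+\alpha/p)-\ol\psi\bigr).
$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Construction of the lifts}

We call a prime ideal \emph{small} if it lies above $p$ or above a rational prime at most $Y$. The \emph{large part} of $z\ne0$ is the ideal obtained from $(z)$ by removing all small prime factors. A \emph{multiplier} is a family $\mathbf{a}=(\fa_{ij})_{1\le i<j\le k}$ of pairwise coprime ideals, prime to $p$, each of norm at most $Z$.

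Let $\alpha_1,\dots,\alpha_k\in\cO_F$ have coordinates in $[0,p)$ and be distinct modulo $\fp$. For $s\in\cO_F^k$ and $i<j$, we put
$$
z_{ij}=(\alpha_i+ps_i)-(\alpha_j+ps_j)\neq0.
$$

\begin{lemma}\label{lem: cliques}
For a proportion at least $L^{-E}/3$ of the $s\in\cB^k$, the large parts of the $z_{ij}$ form a multiplier.
\end{lemma}

\begin{proof}
We have $|\Nm z_{ij}|=O(p^\kappa|\cB|)$, so $z_{ij}$ has $O(\log p/\log Y)$ prime factors in $\cP$. It follows that $W(z_{ij})\le(O(\log p))^u$. Our choice of $Y$ gives $u\le\log p/(2\log L)$, and hence $W(z_{ij})\le L$.

In the product $\prod_{i<j}W(z_{ij})$, we replace the factors by $1$ one at a time. When replacing $W(z_{ij})$, fix all variables except $s_i$ and $s_j$. The product of the other remaining factors then has the form $L^{E-1}\varphi(s_i)\psi(s_j)$, with $\varphi$ and $\psi$ as in Lemma \ref{lem: sieve}. Since $Y\ge L^{4E}$, we obtain
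$$
\EE_{s\in\cB^k}\prod_{i<j}W(z_{ij})=1+O(L^{E-1}u/|\cP|)\ge\tfrac12.
$$
So all the $W(z_{ij})$ are positive for a proportion at least $L^{-E}/2$ of the $s$. For such $s$, the large part of $z_{ij}$ has norm at most
$$
|\Nm z_{ij}|\,(Y/2)^{-u}=O(p^\kappa2^uY^{2\kappa+3})=p^{\kappa+o(1)}\le Z.
$$

By \eqref{eq: box}, a prime $\fl\nmid p$ with $Y<\Nm\fl\le Z$ divides two of the $z_{ij}$ for a proportion $O((\Nm\fl)^{-2})$ of the $s$. The sum of these proportions is $O(1/Y)$, which is less than $L^{-E}/6$. Discarding these $s$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro: smooth}]
We first define a \emph{trial} for a tuple $\alpha$ as above and a multiplier $\mathbf{a}$. Put $Q=\prod\Nm\fa_{ij}\le H$, and let $\cB'\supset\cB$ be the box of side $Q\lceil H/Q\rceil\le2H$. By the Chinese remainder theorem, the conditions $\fa_{ij}\mid z_{ij}$ hold for exactly the proportion $1/Q$ of the $s\in(\cB')^k$. Choose such an $s$ uniformly, by linear algebra modulo $Q$. The trial \emph{succeeds} if every ideal $z_{ij}\fa_{ij}^{-1}$ is a product of small primes. We test this in time $L^{O(1)}$ by trial division of the norms.

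Let $\vartheta(\alpha,\mathbf{a})$ be the proportion of $s\in\cB^k$ whose family of large parts is $\mathbf{a}$. The trial succeeds with probability at least $2^{-\kappa k}Q\,\vartheta(\alpha,\mathbf{a})$.

We next choose $\mathbf{a}$ at random, independently of $\alpha$. To draw one ideal, choose uniformly a member $\fc$ of a fixed set of representatives of the ideal classes, and an integer $l$ with $0\le l\le c\log p$, where $c$ is a large constant. Then choose a non-zero $\mu\in\fc$ uniformly with coordinates in $[-2^l,2^l]$ in a fixed basis of $\fc$, and return $\mu\fc^{-1}$. By the unit theorem, a principal ideal $\fa\fc$ has a generator with coordinates $O((\Nm\fa)^{1/\kappa})$. So each ideal $\fa$ of norm at most $Z$ is returned with probability $\gg1/(\Nm\fa\log p)$. We draw the $E$ ideals $\fa_{ij}$ independently. If they do not form a multiplier, we regard every trial with them as a failure.

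By Lemma \ref{lem: cliques}, the probability of success, averaged over $\mathbf{a}$, is
$$
\gg(\log p)^{-E}\sum_{\mathbf{a}}\vartheta(\alpha,\mathbf{a})\gg(L\log p)^{-E},
$$
and so it is at least $2L^{-E-1}$. Call $\mathbf{a}$ \emph{useful} for $\alpha$ if its trial succeeds with probability at least $L^{-E-1}$. Then a random $\mathbf{a}$ is useful for $\alpha$ with probability at least $L^{-E-1}$.

The precomputation draws a list of $\lceil L^{E+2}\rceil$ independent families $\mathbf{a}$. There are at most $p^{\kappa k}$ tuples $\alpha$. With probability at least $1-p^{\kappa k}e^{-L}\ge9/10$, the list therefore contains a useful multiplier for every $\alpha$. We let $S$ consist of the small primes and the primes dividing an ideal in the list.

Given $x\in\Omega$, extend its set of entries to $k$ distinct elements of $\Fq$ and lift these to a tuple $\alpha$, by any fixed rule. Perform trials with uniformly chosen members of the list until one succeeds. The expected number of trials is $O(L^{2E+3})$. We obtain $\wt x$ by replacing each entry of $x$ by the corresponding element $\alpha_i+ps_i$.
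\end{proof}

\section{The distribution relation over a finite field}\label{sec: rigidity}

In this section we first prove that the fibre of a random covering is equidistributed. We then deduce that a function which satisfies the distribution relation for most coverings must vanish at most points.

\subsection{Equidistribution of fibres}

The \emph{pattern} of $x\in\Omega$ is the partition of $\{1,\dots,n\}$ given by equality of letters. Let $\Omega_\pi$ be the set of configurations of pattern $\pi$. If $x$ has pattern $\pi$, then each configuration in a fibre $\cY$ has a pattern $\pi'$ refining $\pi$; we write $\pi'\le\pi$. The number $c(\pi,\pi')=|\cY\cap\Omega_{\pi'}|$ is positive and depends only on $\pi$ and $\pi'$. If $\pi$ has $|\pi|$ blocks, then
\begin{equation}\label{eq: diagonal}
c(\pi,\pi)=d^{|\pi|}>1.
\end{equation}

\begin{proposition}[Equidistribution]\label{pro: equidistribution}
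Every $x\in\Omega_\pi$ has $\gg q^d$ coverings. For a uniformly random covering of $x$, and every $y\in\Omega_{\pi'}$ with $\pi'\le\pi$, we have
$$
\Pr(y\in\cY)=\frac{c(\pi,\pi')}{|\Omega_{\pi'}|}\bigl(1+O(q^{-1/2})\bigr).
$$
\end{proposition}

\begin{proof}
We count the coverings whose fibre contains $y$. Let $z_1,\dots,z_{|\pi|}$ be the distinct letters of $x$. Let $\Sigma$ be the set of entries of $y$, and put $r=|\Sigma|\le n+1$. The conditions $g(y_i)=x_i$ for $i\le n+1$ prescribe one value of $g$ at each point of $\Sigma$. Let $r_i$ be the number of points with prescribed value $z_i$. The monic polynomials of degree $d$ satisfying these conditions are
$$
g=g_0+\Phi h,\qquad\Phi=\prod_{c\in\Sigma}(t-c),
$$
where $g_0$ is fixed of degree less than $r$, and $h$ is monic of degree $d-r\ge4$. They form an affine space $\mathbb{A}$ of dimension $d-r$. By Hermite interpolation, any four or fewer conditions on the jets of $h$ at distinct points are independent. At a point outside $\Sigma$, prescribing a jet of $g$ amounts to prescribing that of $h$. At $c\in\Sigma$, prescribing $g'(c)$ amounts to prescribing $h(c)$.

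We work over $\ol{\mathbb{F}}_q$. Call $t$ a \emph{bad point} of $g$ if it is a multiple root of some $g-z_i$. Counting conditions, with one parameter for each bad point outside $\Sigma$, we find the following.
\begin{itemize}
\item For each $i$, the $g$ with a bad point outside $\Sigma$ of value $z_i$ form a set of codimension exactly one.
\item The $g$ with a bad point in $\Sigma$ form a set of codimension at least one.
\item The $g$ with two bad points, or with a bad point outside $\Sigma$ at which $g''=0$, form a set of codimension at least two.
\end{itemize}
Let $\mathbb{A}^\circ$ be the non-empty open set of $g$ without bad points. Over $\mathbb{A}^\circ$, the roots of $g-z_i$ outside $\Sigma$ form a finite \'etale cover of degree $d-r_i$. We claim that the joint geometric monodromy group of these covers is the full product $\prod_i\mathfrak{S}_{d-r_i}$.

The triples $(g,t_1,t_2)$ with $t_1\ne t_2$ outside $\Sigma$ and $g(t_1)=g(t_2)=z_i$ form an affine bundle over an irreducible surface. This variety is irreducible, so the monodromy is doubly transitive on the $i$-th set of roots. Next, by the list above, there is a $g$ whose only bad point is a root $t_0\notin\Sigma$ of $g-z_i$ of multiplicity two. Consider the line $g+\varepsilon\Phi$. Since $\Phi(t_0)\ne0$ and $p$ is odd, the inertia group at $\varepsilon=0$ interchanges the two roots near $t_0$, and it fixes all other roots of all the polynomials. By double transitivity, the conjugates of this transposition generate the factor $\mathfrak{S}_{d-r_i}$. This proves the claim.

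It follows that the variety of $g\in\mathbb{A}^\circ$ together with an ordering of each set of roots is geometrically irreducible, of dimension $d-r$. It is defined over $\Fq$ by $O(1)$ equations of degree $O(1)$ in $O(1)$ variables. By the Lang--Weil estimate \cite{LW}, the number of coverings with $y\in\cY$ is
$$
\frac{q^{d-r}}{\prod_i(d-r_i)!}\bigl(1+O(q^{-1/2})\bigr).
$$
The main term depends only on $\pi$ and $\pi'$. Summing over the $\asymp q^r$ elements $y\in\Omega_{\pi'}$ counts each covering exactly $c(\pi,\pi')$ times. Both assertions follow.
\end{proof}

There are $q^d$ pairs $(g,b)$ with $g$ monic of degree $d$ and $g(b)=x_{n+1}$. Hence we can draw a uniform covering and find its fibre in expected time $(\log p)^{O(1)}$, by drawing such pairs and factoring the polynomials $g-x_i$.

\subsection{Rigidity}

Fix a sampling procedure and a set $S$ as in Proposition \ref{pro: smooth}. For $x\in\Omega$, we define a random element
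$$
\sigma(x):=\sum_{y\in\cY}\Jm(\wt y)\ \in B_n(S),
$$
where $\cY$ is the fibre of a uniformly random covering of $x$, and the $\wt y$ are drawn by the procedure. Let $\nu_\pi$ be the distribution of $\wt x$ for $x$ uniform in $\Omega_\pi$. It has finite support.

\begin{definition}\label{def: relation}
A \emph{random relation} is the element $\rho=\Jm(a)-\sigma(\ol a)$ obtained as follows. We choose a pattern $\pi$ uniformly, then draw $a$ according to $\nu_\pi$, and then draw $\sigma(\ol a)$ with fresh randomness.
\end{definition}

In general $\rho$ is not zero. What matters is that its $p$-adic period $\rho(\eta)$ is the left hand side of \eqref{eq: distribution}, and so can be computed from integrals of lower weight.

\begin{proposition}[Rigidity]\label{pro: rigidity}
There is a constant $\delta>0$, depending only on $n$, with the following property for all large $p$. Let $R\subset B_n(S)$ be a subspace such that a random relation lies in $R$ with probability at least $1-\delta^2$. Then for every $x\in\Omega$ we have $\Pr(\sigma(x)\in R)\ge9/10$.
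\end{proposition}

\begin{proof}
In this proof, implied constants depend only on $n$. By Proposition \ref{pro: equidistribution}, for every $x\in\Omega_\pi$ and every function $f$ on lifts with values in a real normed space, we have
\begin{equation}\label{eq: mixing}
\EE\sum_{y\in\cY}f(\wt y)=\sum_{\pi'\le\pi}c(\pi,\pi')\int f\,d\nu_{\pi'}+O\bigl(q^{-1/2}\max\|f\|\bigr).
\end{equation}

Call a lift $a$ \emph{good} if $\Pr(\Jm(a)-\sigma(\ol a)\notin R)\le\delta$. By Markov's inequality, the lifts which are not good have measure $O(\delta)$ for each $\nu_\pi$. Applying \eqref{eq: mixing} to their indicator function, we find that for every $x\in\Omega$,
\begin{equation}\label{eq: good}
\Pr(\text{all the $\wt y$ with $y\in\cY$ are good})=1-O(\delta).
\end{equation}
For small $\delta$, it is therefore enough to prove that $\Jm(a)\in R$ for every good $a$.

Choose any norm on $(B_n(S)/R)\otimes\R$. Let $f(a)$ be the class of $\Jm(a)$ if $a$ is good, and let $f(a)=0$ otherwise. Put
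$$
M=\max\|f\|,\qquad\mu_\pi=\int f\,d\nu_\pi,\qquad\epsilon=\delta+q^{-1/2}.
$$
Let $a$ be good, with reduction of pattern $\pi$. The random vector $f(a)-\sum_{y\in\cY}f(\wt y)$ has norm $O(M)$. By \eqref{eq: good} and the definition of a good lift, it vanishes with probability $1-O(\delta)$. Taking expectations and using \eqref{eq: mixing}, we obtain
\begin{equation}\label{eq: maximum}
f(a)=\sum_{\pi'\le\pi}c(\pi,\pi')\mu_{\pi'}+O(\epsilon M).
\end{equation}
We integrate this against $\nu_\pi$. The lifts which are not good contribute an error $O(\delta M)$, so
$$
\bigl(c(\pi,\pi)-1\bigr)\mu_\pi=-\sum_{\pi'<\pi}c(\pi,\pi')\mu_{\pi'}+O(\epsilon M).
$$
By \eqref{eq: diagonal} and induction, starting from the finest pattern, we get $\mu_\pi=O(\epsilon M)$ for all $\pi$. Now \eqref{eq: maximum} gives $M=O(\epsilon M)$. For small $\delta$ and large $p$ this forces $M=0$, as desired.
\end{proof}

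\section{The algorithm and its applications}

In this section we combine the preceding results to prove Theorem \ref{thm: main}, and then deduce the two corollaries.

\subsection{Computation of the integrals}

\begin{proposition}\label{pro: algorithm}
Let $a$ be a separated configuration of length $n$ in $\cO_\fp$. Then $J(a)$ has valuation at least $-L^{O(1)}$, and a Las Vegas algorithm computes $J(a)\bmod p^N$ in expected time $(NL)^{O(1)}$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{lem: dimension} and Proposition \ref{pro: smooth}, there is an a priori bound $D=L^{O(1)}$ for $\dim B_n(S)$. Put $m=\lceil10D/\delta^2\rceil$, with $\delta$ as in Proposition \ref{pro: rigidity}. One \emph{round} consists of the following steps.
\begin{enumerate}
\item Run the precomputation of Proposition \ref{pro: smooth}.
\item Draw independent random relations $\rho_1,\dots,\rho_m$, and independently draw $\sigma=\sigma(\ol a)$. Record the coverings and the lifts used.
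\item By Proposition \ref{pro: relations}, decide whether $\sigma=\sum_i\lambda_i\rho_i$ for some $\lambda_i\in\Q$. If so, compute such $\lambda_i$, and call the round successful.
\end{enumerate}
If the precomputation has the property stated in Proposition \ref{pro: smooth}, then the expected time of step (2) has an a priori bound $L^{O(1)}$. We abandon the round if step (2) exceeds ten times this bound. Thus every round takes time $L^{O(1)}$.

We now estimate the probability of success. Assume that the precomputation has the stated property, and ignore the time limit. Let $R_i$ be the span of $\rho_1,\dots,\rho_i$, and let $t_i$ be the probability, given $R_i$, that a new random relation lies outside $R_i$. The sequence $t_i$ is non-increasing, so
$$
D\ge\EE\dim R_m=\sum_{i=0}^{m-1}\EE\,t_i\ge m\,\EE\,t_m.
$$
By Markov's inequality, $t_m\le\delta^2$ with probability at least $9/10$. In that case $\sigma\in R_m$ with probability at least $9/10$, by Proposition \ref{pro: rigidity}. Allowing for the precomputation and the time limit, a round is successful with probability at least $6/10$. We repeat rounds until one is successful.

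Evaluating the identity $\sigma=\sum_i\lambda_i\rho_i$ at the point $\eta$ of (M4), we then obtain
\begin{equation}\label{eq: final}
J(a)=\bigl(J(a)-\sigma(\eta)\bigr)+\sum_{i=1}^m\lambda_i\,\rho_i(\eta).
\end{equation}
This equality holds whatever the random choices were. By Proposition \ref{pro: distribution}, the first term on the right and each $\rho_i(\eta)$ are explicit $\cO_\fp$-linear combinations of $O(1)$ integrals $J(b)$, where $b$ is a separated configuration of length less than $n$ with entries of $O(\log p)$ bits. The $\lambda_i$ have bit length $L^{O(1)}$. The bound on the valuation of $J(a)$ follows by induction.

To evaluate \eqref{eq: final} modulo $p^N$, it is therefore enough to know the coefficients $c_{y,T}$ and the integrals $J(b)$ modulo $p^{N'}$, where $N'=N+L^{O(1)}$. This requires $L^{O(1)}$ calls to the algorithms in lower weight. The total expected time is $(NL)^{O(1)}$.
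\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $c\in\{0,1,\dots,n+2\}$ incongruent to all the $a_i$. Composition and reversal of paths give
\begin{multline*}
I(a_0;a_1,\dots,a_n;a_{n+1})\\
=\sum_{j=0}^n(-1)^{n-j}I(a_0;a_1,\dots,a_j;c)\,I(a_{n+1};a_n,\dots,a_{j+1};c).
\end{multline*}
In the first factor we substitute $s=1/(t-a_0)$. This carries the constant term at $a_0$ to the constant term at infinity. We have $dt/(t-a_0)=-ds/s$, and
$$
\frac{dt}{t-a_i}=\frac{ds}{s-(a_i-a_0)^{-1}}-\frac{ds}{s}\qquad(a_i\ne a_0).
$$
Hence the first factor is a signed sum of at most $2^j$ integrals $J(b)$. Each $b$ has its letters among $0$ and the $(a_i-a_0)^{-1}$, and has end point $(c-a_0)^{-1}$, so it is a separated configuration in $\cO_\fp$. The second factor is treated in the same way. The theorem now follows from Proposition \ref{pro: algorithm}, whose bound on valuations controls the precision needed in the products.
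\end{proof}

\subsection{Multiple harmonic sums and Dirichlet $L$-values}

\begin{proof}[Proof of Corollary \ref{cor: harmonic}]
Small primes are treated by direct summation. Let $\zeta^{\mathrm{De}}_p$ denote Deligne's $p$-adic multiple zeta values, normalized as in \cite{R} \S2.1. A theorem of Jarossay \cite{J}, in the form stated there, gives
\begin{multline*}
H_{p-1}(\mathbf{s})=\sum_{i=0}^r\ \sum_{l_1,\dots,l_i\ge0}(-1)^{s_1+\cdots+s_i}\,p^{l_1+\cdots+l_i}\prod_{j=1}^i\binom{s_j+l_j-1}{l_j}\\
\times\zeta_p^{\mathrm{De}}(s_i+l_i,\dots,s_1+l_1)\,\zeta_p^{\mathrm{De}}(s_{i+1},\dots,s_r).
\end{multline*}
A value of $\zeta^{\mathrm{De}}_p$ of weight $w$ lies in $\sum_{l\ge0}\frac{p^l}{(w+l)!}\Z_p$ (\cite{Ch}, \cite{R} \S2.1), so its valuation is at least $-w/(p-1)$. A term with $l_1+\cdots+l_i=l$ thus has valuation at least $l-(s_1+\cdots+s_r+l)/(p-1)$. For large $p$, only the terms with $l\le N$ contribute modulo $p^N$, and these have bounded weight.

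By \cite{F2} Theorem 2.8, Deligne's values are explicit polynomials in the coefficients of the $p$-adic Drinfeld associator. In bounded weight, these polynomials have rational coefficients of $O(\log p)$ bits. Up to sign, the coefficients of the associator are the integrals $I(0;a_1,\dots,a_n;1)$ with $a_i\in\{0,1\}$. We compute them by Theorem \ref{thm: main} with $F=\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: L}]
Let $m$ be the conductor of $\chi$, let $\zeta$ be a primitive $m$-th root of unity, and let $F$ be generated by $\zeta$ and the values of $\chi$. We regard $\chi$ as a $p$-adic character through $\fp$. Coleman's formula \cite{Co} states that
$$
L_p(k,\chi\omega^{1-k})=\Bigl(1-\frac{\chi(p)}{p^k}\Bigr)\frac{\sum_{c\bmod m}\ol\chi(c)\Li_k(\zeta^c)}{\sum_{c\bmod m}\ol\chi(c)\zeta^c},
$$
where $\Li_k(z)=-I(0;1,0,\dots,0;z)$ is of weight $k$. Theorem \ref{thm: main} gives the first assertion. For large $p$, the Kummer congruence (\cite{Wa} Corollary 5.13) and the interpolation formula give
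$$
L_p(k,\chi\omega^{1-k})\equiv L_p(1-(p-k),\chi\omega^{p-k})\equiv B_{p-k,\chi}/k\pmod p,
$$
which proves the second.
\end{proof}

\begin{remark}
The field and the weight are fixed throughout. The constants $p_0$ and $C$ have not been made explicit, and the algorithm contains the bases of the lattices $\Lambda_j$ as fixed data, so we make no claim about its practical performance. The method does not extend as it stands to curves of positive genus, for which we have no analogue of Lemma \ref{lem: dimension} and Proposition \ref{pro: smooth}.
\end{remark}

\end{document}
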